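\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Surviving additional flows of multi-component Gelfand--Dickey systems}
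\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine, at every solution of the multi-component Gelfand--Dickey hierarchy, the additional flows that survive the reduction. Flows of degree at least two in the Orlov--Schulman operator can survive only if the solution carries a meromorphic connection on a component of its spectral curve. Modulo flows of degree at most one, the surviving flows of degree at most $m$ form a space of dimension $\kappa m+O(1)$, and we compute the rational number $\kappa$ for arbitrary singularities. For solutions of Jimbo--Miwa--Ueno type, we prove that the flows whose whole trajectories preserve the reduction span exactly the isomonodromic deformations. For the B type and odd C type hierarchies the growth rate is $\kappa/2$.
\end{abstract}

\noindent{\bf Mathematics Subject Classifications (2020):} 37K10, 37K30, 34M56.\\
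{\bf Keywords:} multi-component Gelfand--Dickey hierarchy, additional symmetry, string equation, Virasoro constraint, isomonodromic deformation.

\tableofcontents

\section{Introduction}

The Gelfand--Dickey hierarchy \cite{GD} describes isospectral deformations of an ordinary differential operator $L$ of order $N$. In the multi-component Gelfand--Dickey (mcGD) hierarchy the coefficients of $L$ are $n\times n$ matrices. It is the reduction $L_-=0$ of the $n$-component KP hierarchy, and its basic theory can be found in \cite{D,KL}.

Orlov and Schulman \cite{OS} found additional flows, with generators $M^mL^{l/N}$, which commute with the KP flows. Most of them destroy the reduction. The Virasoro flows, which are linear in $M$, preserve it, and they have been constructed for all Drinfeld--Sokolov hierarchies \cite{Wu,LWZ}. More is known at special solutions. Grinevich and Orlov \cite{GO} described the action of the flows with $m=1$ on finite-gap solutions, and Ben-Zvi and Nevins \cite{BN} related the higher KP flows on such solutions to $\mathcal D$-bundles on curves. Bakalov, Horozov and Yakimov \cite{BHY} found higher flows tangent to manifolds of Darboux transforms of Bessel operators. The string equation $[L,Q]=I$ is an isomonodromy condition \cite{Mo}. It is expressed by a first order operator that stabilizes a point of the Sato Grassmannian \cite{KS,PM}, and it implies $W$-constraints of all orders \cite{AvM,vdL2}.

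An and Li \cite{AL} asked which flows $M^mL^{l/N}R_\alpha$ survive in the mcGD hierarchy and in its B type and C type versions (mcBGD and mcCGD). Their main theorem gives the condition $(M^{m-1}L^{(N+l-1)/N})_-=0$ for the sum of these flows over $\alpha$. When $m\ge2$ this is a condition on the solution. It leaves open which solutions admit such flows, how many flows there are, and whether they can be integrated. It also needs lower order corrections (Example \ref{ex:vac}).

We call the degree in $M$ the \emph{order} of a flow, and prove the following.
\begin{enumerate}
\item For an arbitrary solution we find the form of all surviving generators, and we identify the surviving flows of each order (Theorem \ref{thm:form}).
\item If $T_m$ is the space of surviving flows of order at most $m$, then
\[
\dim T_m/T_1=\kappa m+O(1).
\]
The number $\kappa$ is an explicit sum of local terms on the spectral curve, and either $\kappa=0$ or $\kappa\ge\frac12$. No genericity is assumed (Theorem \ref{thm:count}).
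\item At a solution of Jimbo--Miwa--Ueno (JMU) type, the flows whose trajectories stay in the hierarchy span exactly the JMU deformations. In particular, all irregular times at finite poles are additional symmetries of a hierarchy with a Virasoro constraint (Theorem \ref{thm:jmu}).
\item Modulo flows of order zero, only finitely many flows survive if and only if the solution is a Darboux transform of a solution of the string equation (Corollary \ref{cor:string}).
\item For the mcBGD and odd mcCGD hierarchies the rate is $\kappa/2$ (Theorems \ref{thm:B} and \ref{thm:C}).
\end{enumerate}
To our knowledge these results are new even for $n=1$. Solutions and trajectories are formal power series throughout. For the even mcCGD hierarchy we identify the surviving flows of each order, but evaluate their number only for solutions of JMU type.

Several ideas come from earlier work. The stabilizer of a point of the Grassmannian is the tool of Kac and Schwarz \cite{KS}. Our local counting problem is a differential analogue of the one behind Bhargava's generalized factorials \cite{Bh}, and the growth of lattices under a connection was studied by G\'erard and Levelt \cite{GL}. The operators that realize the JMU flows belong to a normalizer computed, for algebraic purposes, by Benkart, Lopes and Ondrus \cite{BLO}. In conformal field theory, Virasoro and $W_3$ generators are known to act on irregular states by differentiation in the irregular parameters \cite{GT,KMST}.

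Section 2 treats the mcGD hierarchy, beginning with the Sato equations and ending with the string equation. Sections 3 and 4 treat types B and C.

\section{Multi-component Gelfand--Dickey hierarchies}

Fix an invertible matrix $A=\diag(a_1,\dots,a_n)$ and a diagonal root $A^{1/N}$. Let $E_\alpha$ be the diagonal matrix units and $\partial=\partial_x$. Consider a dressing operator $\phi=I+\sum_{i\ge1}\phi_i\partial^{-i}$, whose coefficients are matrices of formal power series in $x$ and $t=(t_{k,\alpha})$, where $k\ge1$ and $1\le\alpha\le n$. Put
\[
L^{1/N}=\phi A^{1/N}\partial\phi^{-1},\qquad R_\alpha=\phi E_\alpha\phi^{-1}.
\]
The mcGD hierarchy is the system
\begin{equation}\label{sato}
\frac{\partial\phi}{\partial t_{k,\alpha}}=-(L^{k/N}R_\alpha)_-\phi,\qquad L_-=0 .
\end{equation}
Its wave function and Orlov--Schulman operator are
\begin{gather*}
\Psi=\phi e^{\xi},\qquad \xi=xzA^{-1/N}+\sum_{k,\alpha}t_{k,\alpha}z^kE_\alpha,\\
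M=\phi\Big(xA^{-1/N}+\sum_{k,\alpha}kt_{k,\alpha}(A^{1/N}\partial)^{k-1}E_\alpha\Big)\phi^{-1}.
\end{gather*}
Thus $L^{1/N}\Psi=z\Psi$, $M\Psi=\partial_z\Psi$ and $R_\alpha\Psi=\Psi E_\alpha$.

Let $H=\CC((z^{-1}))^n$ be the algebra of row vectors with the componentwise product. We write $E_\alpha$ also for its minimal idempotents, and set
\[
H_-=z^{-1}\CC[[z^{-1}]]^n,\qquad \lambda=z^N,\qquad r=nN,\qquad \cD=H[\partial_z]=H[\partial_\lambda].
\]
Leading coefficients of elements of $\cD$ are taken with respect to $\partial_\lambda$. To $P=\sum c_{lm\alpha}z^l\partial_z^mE_\alpha\in\cD$ we attach $\widehat P=\sum c_{lm\alpha}M^mL^{l/N}R_\alpha$. Then $\widehat P\Psi=P\Psi$, where $P$ acts on each row, and $\widehat{PQ}=\widehat Q\widehat P$.

Let $W\subset H$ be the span of the rows of $\partial^k\Psi|_{x=t=0}$, $k\ge0$. By Sato's theory \cite{D,KL}, the map $\phi\mapsto W$ is a bijection from the solutions of the first equation in \eqref{sato} to the subspaces with $H=W\oplus H_-$. We recall a standard fact.

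\begin{lemma}\label{lem:dict}
For $P\in\cD$, one has $\widehat P_-=0$ if and only if $PW\subset W$.
\end{lemma}
\begin{proof}
Since $\partial\Psi/\partial t_{k,\alpha}=(L^{k/N}R_\alpha)_+\Psi$, all Taylor coefficients of $\Psi$, and hence of $\widehat P_+\Psi$, have their rows in $W$. So $PW\subset W$ holds exactly when the same is true of $\widehat P_-\Psi$. Now $\widehat P_-\Psi=O(z^{-1})e^\xi$. If it is nonzero, a nonzero Taylor coefficient of lowest degree has its rows in $H_-$, and so not all of them are in $W$.
\end{proof}

The proof still works if some of the times are set to zero, as they are in \cite{AL}. From now on a \emph{solution} is a subspace $W$ with $H=W\oplus H_-$ and $\lambda W\subset W$. Comparing leading terms shows that the rows $\Phi_1,\dots,\Phi_r$ of $\partial^k\Psi|_{x=t=0}$, $0\le k<N$, form a $\CC[\lambda]$-basis of $W$. The algebra of \emph{constraints} of $W$ is
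\[
K=\{P\in\cD: PW\subset W\}.
\]

\subsection{Additional symmetry of the mcGD hierarchies}

\begin{definition}
The additional flow with generator $P\in\cD$ is $\partial_P\phi=-\widehat P_-\phi$. It \emph{survives} at $W$ if $(\partial_PL)_-=0$ at this solution. It \emph{persists} at $W$ if the formal trajectory $\phi(s)$ starting there satisfies $L(s)_-=0$.
\end{definition}

The flow $\partial^*_{l,m,\alpha}$ of \cite{AL} has generator $z^l\partial_z^mE_\alpha$, and survival is the condition tested there. By Lemma \ref{lem:dict} the flow vanishes at $W$ exactly when $P\in K$. We therefore identify its value at $W$ with the induced map $\overline P:W\to H/W$.

\begin{proposition}\label{prop:crit}
The generator $P$ survives at $W$ if and only if $[P,\lambda]\in K$, that is, if and only if $\overline P$ is $\CC[\lambda]$-linear. A constraint $Q\in K$ holds along the whole trajectory if and only if $(\ad P)^kQ\in K$ for all $k$. The case $Q=\lambda$ characterizes persistence.
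\end{proposition}
\begin{proof}
We have $\partial_P\widehat Q=-[\widehat P_-,\widehat Q]=[\widehat P_+,\widehat Q]+\widehat{[P,Q]}$. Put $Q_k=(\ad P)^kQ$ and $Y_k=(\widehat{Q_k})_-$. Along the trajectory,
\[
\partial_sY_k=[\widehat P_+,Y_k]_-+Y_{k+1}.
\]
Taking $Q=\lambda$, $k=0$ and $s=0$ gives the first claim. If $Y_0(s)=0$, then all $Y_k(s)$ vanish. If all $Y_k(0)$ vanish, induction on $j$ gives $Y_k=O(s^j)$ for all $j$ and $k$.
\end{proof}

\begin{example}\label{ex:vac}
The condition of \cite{AL} keeps only the top term of $[z^l\partial_z^m,z^N]$. Take $n=1$, $N=2$, $W=\CC[z]$, $l=-1$ and $m=2$. That condition reads $M_-=0$, and it holds. However, $[z^{-1}\partial_z^2,z^2]=4\partial_z+2z^{-1}$ is not in $K$, so the flow does not survive. The generator $z^{-1}\partial_z^2-z^{-2}\partial_z$ does survive.
\end{example}

\begin{corollary}\label{cor:nouniv}
No generator of order $m\ge2$ survives at all the solutions $g\,\CC[z]^n$, where $g=1$ or $g=\exp(z^{-k})$ with $k>0$ odd.
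\end{corollary}
\begin{proof}
Write $Q=[P,\lambda]=a\partial_z^{m-1}+\cdots$ with $a\ne0$. Survival forces all the operators $g^{-1}Qg$ to have polynomial coefficients. The coefficient of $\partial_z^{m-2}$ in $g^{-1}Qg-Q$ is $-(m-1)kaz^{-k-1}$, which is not polynomial for large $k$.
\end{proof}

The higher flows must therefore be studied solution by solution. Fix $W$. Let $K_m$ and $S_m$ be the spaces of constraints and of surviving generators of order at most $m$. The spaces of surviving flows are
\[
T_m=S_m/K_m,\qquad T=\bigcup_mT_m .
\]
Here $S_0=H$, and $T_0$ consists of the flows of the hierarchy and the changes of normalization of $\phi$.

Put $P^{[0]}=P$ and $P^{[k+1]}=[P^{[k]},\lambda]$. The map $P\mapsto P^{[1]}$ is formal differentiation with respect to $\partial_\lambda$. It maps $\cD$ onto $\cD$ with kernel $H$, it preserves $K$, and
\begin{equation}\label{leibniz}
P\circ f(\lambda)=\sum_{k\ge0}\frac{f^{(k)}(\lambda)}{k!}P^{[k]},\qquad f\in\CC(\lambda).
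\end{equation}
Let $\cA=K_0$, and let $I_m$ be the set of coefficients of $\partial_\lambda^m$ in elements of $K_m$. These sets form a chain of ideals $\cA=I_0\supset I_1\supset I_2\supset\cdots$.

Next put $V=\CC(\lambda)W\subset H$ and $F=\{f\in H:fV\subset V\}=\CC(\lambda)\cA$. The algebra $\cA$ acts faithfully on $W$, so it is a finite $\CC[\lambda]$-module. Since $H$ has no nilpotents, $F$ is a product of finite field extensions $F_j=\varepsilon_jF$ of $\CC(\lambda)$. Each idempotent $\varepsilon_j$ is a sum of some of the $E_\alpha$. Differentiating minimal polynomials shows that $\partial_\lambda$ preserves $F_j$. Let $\widetilde\cA$ be the integral closure of $\CC[\lambda]$ in $F$. The smooth affine curves $X_j=\operatorname{Spec}\varepsilon_j\widetilde\cA$ are the components of the normalized spectral curve.

\begin{definition}
The component $X_j$ is \emph{isomonodromic} if some operator $\nabla_j=\varepsilon_j\partial_\lambda+g_j$, with $g_j\in\varepsilon_jH$, preserves $V$.
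\end{definition}

In that case $\nabla_j$ is a meromorphic connection on the $F_j$-vector space $\varepsilon_jV$. It is unique up to adding an element of $F_j$.

\begin{theorem}\label{thm:form}
Let $W$ be any solution of the mcGD hierarchy.
\begin{enumerate}
\item[(i)] If $X_j$ is isomonodromic, then $\CC(\lambda)\varepsilon_jK=F_j[\nabla_j]$, and every surviving generator $P$ satisfies $\varepsilon_jP\in F_j[\nabla_j]+\varepsilon_jH$. Otherwise $\varepsilon_jK\subset F_j$, and $\varepsilon_jP$ has order at most one.
\item[(ii)] $S_1=\cA\partial_\lambda+H$.
\item[(iii)] For $m\ge1$ the leading coefficient induces an isomorphism $T_m/T_{m-1}\cong I_{m-1}/I_m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $D_j$ be the algebra of elements of $\varepsilon_j\cD$ that preserve $V$. By \eqref{leibniz} it contains $\varepsilon_jK$. Conversely, let $Q\in D_j$. Clearing the denominators of the finitely many vectors $Q^{[k]}\Phi_i$ and using \eqref{leibniz}, we find a nonzero polynomial $\chi(\lambda)$ with $\chi Q\in K$. Thus $D_j=\CC(\lambda)\varepsilon_jK$.

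If $Q\in D_j$ has order $m$ and leading coefficient $a$, then $Q^{[m]}=m!\,a$, so $a\in F_j$. If $m\ge1$, then $(m!\,a)^{-1}Q^{[m-1]}$ is an operator $\nabla_j$. Subtracting $a\nabla_j^m$ from $Q$ and using induction gives $Q\in F_j[\nabla_j]$. Hence $D_j$ is $F_j[\nabla_j]$ in the isomonodromic case and $F_j$ otherwise. A surviving $P$ has $(\varepsilon_jP)^{[1]}\in D_j$, and integration with respect to $\partial_\lambda$ proves (i). Part (ii) follows from $[a\partial_\lambda+f,\lambda]=a$.

The map $P\mapsto P^{[1]}$ sends $S_m$ onto $K_{m-1}$. So the coefficients of $\partial_\lambda^m$ in $S_m$ fill out $I_{m-1}$. Such a coefficient lies in $I_m$ exactly when $P\in K_m+S_{m-1}$. This proves (iii).
\end{proof}

\subsection{Number of surviving flows of the mcGD hierarchies}

By Theorem \ref{thm:form} we have to measure the ideals $I_m$. We first solve the local problem. Put $\cO=\CC[[y]]$, $\cF=\CC((y))$ and $\theta=y\partial_y$. Let $\cV\neq0$ be an $\cF[\partial_y]$-module of finite dimension over $\cF$. For an $\cO$-lattice $\Lambda\subset\cV$ define
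\[
v_m(\Lambda)=\min\{\ord_ya:\ \text{some }a\partial_y^m+\cdots\in\cF[\partial_y]\text{ of order }m\text{ preserves }\Lambda\}.
\]
The operator $y^\ell\partial_y$ preserves $\Lambda$ for large $\ell$, so $v_m$ is finite. Commutators with $y$ show that $v_m\ge0$. Multiplication of operators gives $v_{m+m'}\le v_m+v_{m'}$.

We use two facts from \cite[Chapter 3]{PS}. First, every operator factors into first order operators over the field of Puiseux series. Second, by the Levelt--Turrittin theorem, $\cV$ is a direct sum of modules
\[
\cV(q,\nu,b)=\bigoplus_{0\le k<b}\CC((y^{1/e}))\,\exp(q)\,y^\nu(\log y)^k .
\]
Here $\nu\in\CC$, $q$ is a polynomial in $y^{-1/e}$ without constant term, and $e=e(q)$ is minimal. The isomorphism class depends only on $b$, the Galois orbit of $q$, and the class of $\nu$ modulo $e^{-1}\ZZ$.

Let $\cQ$ be the set of the $q$ that occur, together with their conjugates. For each $q$ fix one representative $\nu$ of each class that occurs, taking the same ones for conjugate $q$. Let $b(q,\nu)$ be the largest corresponding $b$, and put
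\[
w(q)=e(q)\sum_\nu b(q,\nu).
\]
Write $\deg$ for the degree in $y^{-1}$, with $\deg0=0$. For probability vectors $\mu=(\mu_q)_{q\in\cQ}$ define
\begin{equation}\label{kappaloc}
G(\mu)=1+\max_{q\in\cQ}\Big(\sum_{q'\in\cQ}\mu_{q'}\deg(q-q')-\frac{\mu_q}{w(q)}\Big),
\qquad \kappa(\cV)=\min_\mu G(\mu).
\end{equation}
This is a linear program with rational data. Since $G$ is convex and Galois invariant, it has a rational Galois invariant minimizer.

If $\sum_qw(q)=1$, which means that $\cV$ is a sum of copies of one module of rank one, then $\kappa(\cV)=0$. Otherwise every $\mu$ has a $q$ with $\mu_q/w(q)\le\frac12$, and so $\kappa(\cV)\ge\frac12$.

The \emph{standard lattice} is obtained by replacing $\CC((y^{1/e}))$ with $\CC[[y^{1/e}]]$ in every summand.

\begin{proposition}\label{prop:local}
For every lattice, $v_m(\Lambda)=\kappa(\cV)m+O(1)$. For the standard lattice and $m\ge1$, the following bounds hold.
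\begin{enumerate}
\item[(a)] $v_m\ge mG(\mu)$ for some $\mu$ such that all $m\mu_q$ are integers.
\item[(b)] $v_m\le mG(\mu)$ if $\mu$ is Galois invariant and the numbers $m\mu_q/w(q)$ and $mG(\mu)$ are integers.
\end{enumerate}
\end{proposition}
\begin{proof}
An operator preserves the standard lattice exactly when it preserves the standard lattices of all the modules $\cV(q,\nu,b(q,\nu))$, $q\in\cQ$.

Let $P\in\cF[\partial_y]$ be monic of order $m$. Factor $y^mP=(\theta-\omega_1)\cdots(\theta-\omega_m)$ over the Puiseux series. Define $q_j$, without constant term, by requiring $\theta(q_j)$ to be the part of $\omega_j$ with negative exponents. Put
\[
m_q=\#\{j:q_j=q\},\qquad U_q=\sum_{j=1}^m\deg(q-q_j).
\]
Expand operators as sums of terms $y^a\chi(\theta)$, with $\chi$ a polynomial. The lowest term of a product is the product of the lowest terms. Conjugation by $\exp(q)$ turns the $j$th factor into $\theta+\theta(q)-\omega_j$. Its lowest term is $\theta+\mathrm{const}$ if $q_j=q$, and a nonzero multiple of $y^{-\deg(q-q_j)}$ otherwise. Therefore
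\begin{equation}\label{newton}
\exp(-q)\,P\,\exp(q)=y^{-m-U_q}\chi_q(\theta)+\text{higher powers of }y,
\end{equation}
where $\chi_q$ is a polynomial of degree exactly $m_q$.

(a) Suppose that $y^\ell P$ preserves the standard lattice, and put $a=m+U_q-\ell$. Apply $y^\ell P$ to the functions
\begin{equation}\label{test}
\exp(q)\,y^{\nu+d}(\log y)^k,\qquad d\in e(q)^{-1}\ZZ_{\ge0},\quad k<b(q,\nu).
\end{equation}
If $d<a$, the contribution of the lowest term in \eqref{newton} must vanish. Hence $\chi_q$ has a zero of multiplicity at least $b(q,\nu)$ at $\nu+d$. These points are distinct, so $m_q\ge w(q)a$. This inequality is trivial when $a\le0$. Thus
\[
\ell\ge m+U_q-m_q/w(q)\qquad\text{for all }q\in\cQ .
\]
Now replace each $q_j$ by an element $q_j'\in\cQ$ that minimizes $\deg(q_j-q_j')$. For $q\in\cQ$ the ultrametric inequality gives $\deg(q-q_j')\le\deg(q-q_j)$. So $U_q$ does not increase and $m_q$ does not decrease. With $\mu_q=\#\{j:q_j'=q\}/m$ we obtain $\ell\ge mG(\mu)$.

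(b) Put $d_q=m\mu_q/w(q)$. There are exactly $m$ functions \eqref{test} with $d<d_q$, and they are linearly independent. Let $P$ be the monic operator of order $m$ that annihilates them. Its coefficients are quotients of Wronskian minors, in which the factors $\exp(q)y^\nu$ cancel. The span of the functions is invariant under translation of $\log y$ and under Galois conjugation. Hence the coefficients lie in $\cF$.

As in (a), $\chi_q$ has at least $w(q)d_q=m\mu_q$ zeros. Since $\sum_qm_q\le m$, we get $m_q=m\mu_q$ for all $q$. It follows that $U_q=m\sum_{q'}\mu_{q'}\deg(q-q')$. On the remaining functions \eqref{test}, which have $d\ge d_q$, the operator $P$ lowers the exponent by at most $m+U_q\le mG(\mu)+d_q$. So $y^{mG(\mu)}P$ preserves the standard lattice.

Finally, (a) gives $v_m\ge\kappa(\cV)m$. Applying (b) to a rational invariant minimizer gives $v_{m_0}\le\kappa(\cV)m_0$ for some $m_0\ge1$. Subadditivity proves the asymptotic formula for the standard lattice. If $y^d\Lambda\subset\Lambda'\subset y^{-d}\Lambda$ and $P$ preserves one of these lattices, then $y^{2d}P$ preserves the other. So the formula holds for every lattice.
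\end{proof}

Return to the solution $W$. Let $\fp$ be a point of an isomonodromic component $X_j$, with local coordinate $y$. Let $e_\fp$ be the ramification index of $\lambda$ at $\fp$. The completion $V_\fp$ of $\varepsilon_jV$ is an $\cF[\partial_y]$-module, on which $\partial_y$ acts as $\lambda'(y)\nabla_j$.

\begin{theorem}\label{thm:count}
For every solution of the mcGD hierarchy, the spaces $T_m/T_1$ are finite dimensional, and
\begin{equation}\label{main}
\dim T_m/T_1=\dim I_1/I_m=\kappa m+O(1),\qquad
\kappa=\sum_{\fp}\big(e_\fp-1+\kappa(V_\fp)\big).
\end{equation}
The sum runs over the points of the isomonodromic components and has finitely many nonzero terms. The number $\kappa$ is rational, and either $\kappa=0$ or $\kappa\ge\frac12$.
\end{theorem}
\begin{proof}
The first equality follows from Theorem \ref{thm:form}(iii). Put $\widetilde W=\widetilde\cA W$, and define $\widetilde K_m$ and $\widetilde I_m$ from $\widetilde W$ as before. Then $\widetilde I_0=\widetilde\cA$. Choose a nonzero polynomial $\chi(\lambda)$ with $\chi\widetilde W\subset W$. We have $\chi\widetilde K_m\subset K_m$ and $K_m\chi\subset\widetilde K_m$, so
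\[
\chi\widetilde I_m\subset I_m,\qquad \chi I_m\subset\widetilde I_m .
\]
Let $\varepsilon$ be the sum of the $\varepsilon_j$ over the isomonodromic components. By the description of $D_j$ in the proof of Theorem \ref{thm:form}, both $I_m$ and $\widetilde I_m$ have finite codimension in $\varepsilon\widetilde\cA$ when $m\ge1$. Their codimensions differ by at most $\dim\varepsilon\widetilde\cA/\chi\varepsilon\widetilde\cA$. Hence
\[
\dim I_1/I_m=\sum_\fp\ord_\fp\widetilde I_m+O(1).
\]

Fix an isomonodromic $X_j$, and let $u_i$ be finitely many generators of $\varepsilon_j\widetilde W$ over $\CC[\lambda]$. By \eqref{leibniz}, an element $P\in F_j[\nabla_j]$ of order at most $m$ lies in $\widetilde K_m$ exactly when all $P^{[k]}u_i$ lie in $\widetilde W$. The map $P\mapsto(P^{[k]}u_i)_{k,i}$ is $F_j$-linear, and completion at $\fp$ is flat. So the completion of $\varepsilon_j\widetilde K_m$ consists of the $P\in\cF[\partial_y]$ of order at most $m$ with all $P^{[k]}u_i\in\widetilde W_\fp$. By \eqref{leibniz} and continuity, these are the operators that preserve $\widetilde W_\fp$. As $\partial_y=\lambda'(y)\nabla_j$, we obtain
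\begin{equation}\label{localglobal}
\ord_\fp\widetilde I_m=m(e_\fp-1)+v_m(\widetilde W_\fp).
\end{equation}
Outside a finite set independent of $m$, we have $e_\fp=1$ and $\nabla_j\widetilde W_\fp\subset\widetilde W_\fp$. There \eqref{localglobal} and $\kappa(V_\fp)$ vanish. Proposition \ref{prop:local} applies at the remaining points and gives \eqref{main}. The last assertion follows from the remarks after \eqref{kappaloc}.
\end{proof}

\begin{example}
Suppose that $F$ is a field of degree $r$ and genus $g$, as for a finite-gap solution of rank one. Then $V=Fu$ with $u$ invertible in $H$, and $\partial_\lambda-u^{-1}\partial_\lambda(u)$ is a connection. All $\kappa(V_\fp)$ vanish, and the Riemann--Hurwitz formula gives $\kappa=2g-2+r+n$.

Connections of higher rank give fractional rates. If $\cQ=\{0,y^{-1}\}$ with $w(0)=2$ and $w(y^{-1})=1$, then the minimum in \eqref{kappaloc} is attained at $\mu=(\frac47,\frac37)$ and equals $\frac87$.
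\end{example}

\subsection{Isomonodromic flows of the mcGD hierarchies}

We now identify the flows themselves when the singularities are those considered in \cite{JMU}.

\begin{definition}
Let $r\ge2$. A solution is of \emph{JMU type} if $\cA=\CC[\lambda]$ and $V$ has a connection $\nabla=\partial_\lambda+g$, $g\in H$, with the following property. At each finite pole $c$ of the matrix of $\nabla$ in the basis $\Phi_i$, of order $p_c+1$, the leading coefficient has distinct eigenvalues. If $p_c=0$, they are distinct modulo $\ZZ$.
\end{definition}

The condition $\cA=\CC[\lambda]$ only excludes connections that are direct images from a covering of degree greater than one, possibly disconnected.

Arbitrary finite polar parts occur, for all $n$ and $N$. To see this, identify $H$ with $\CC((\lambda^{-1}))^r$ by the basis $z^kE_\alpha$, $0\le k<N$. Let $g_0=\sum\gamma_\alpha z^{N+1}E_\alpha$ with distinct nonzero $\gamma_\alpha^N$, and let $Y(\lambda)$ be any rational matrix vanishing at infinity. The element $g_0$ is regular semisimple with centralizer $H$. The usual dressing recursion \cite{DS} gives a matrix $\mathsf G=I+O(\lambda^{-1})$ that conjugates $d/d\lambda+g_0+Y$ into the form $\partial_\lambda+g$. Then $W=\mathsf G\,\CC[z]^n$ is a solution whose connection has the polar parts of $Y$.

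Let $W$ be of JMU type. At a pole $c$ put $y=\lambda-c$. By formal diagonalization \cite{JMU}, the completion of $W$ has the form
\[
W_c=\bigoplus_{i=1}^r\cO\,\be_i,\qquad \nabla\be_i=\omega_{c,i}\be_i,\qquad \omega_{c,i}=q_{c,i}'+\frac{\nu_{c,i}}y,
\]
where $q_{c,i}\in y^{-1}\CC[y^{-1}]$ has degree at most $p_c$. Given polar parts $b=(b_{c,i})$ in $y^{-1}\CC[y^{-1}]$, define a $\CC[\lambda]$-linear map
\[
\overline b:W\longrightarrow V/W=\bigoplus_{c\in\CC}V_c/W_c\subset H/W .
\]
Its component at a pole $c$ is induced by the $\cO$-linear map $\be_i\mapsto b_{c,i}\be_i$, and its other components are zero.

Let $\Phi$ be the matrix with rows $\Phi_i$. Since $\partial_P\Psi=\widehat P_+\Psi-P\Psi$, the equality $\overline P=\overline b$ means that
\[
\partial_P\Phi=-B(\lambda)\Phi ,
\]
where $B$ is rational and its polar part at $c$ is $\diag(b_{c,i})$ in the basis $\be_i$. If $\deg b_{c,i}\le p_c$, this is the JMU deformation equation for the variation $\delta q_{c,i}=-b_{c,i}$. If $b_{c,i}=\omega_{c,i}$, it is the equation for moving the pole $c$. The times at infinity lie in $T_0$. So the space of JMU deformations is
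\[
T^{\rm JMU}=T_0+\{\overline b:\ \deg(b_{c,i}-\gamma_c\omega_{c,i})\le p_c\ \text{for some constants }\gamma_c\}.
\]
Put $h=\prod_c(\lambda-c)^{p_c+1}$ and $h_0=\prod_c(\lambda-c)$. Let $\cU\subset K$ be the unital algebra generated by $\lambda$ and $h\nabla$.

\begin{theorem}\label{thm:jmu}
Let $W$ be a solution of JMU type.
\begin{enumerate}
\item[(i)] $T=T_0+\{\overline b:\ b\text{ arbitrary}\}$, and
\[
\dim T_m/T_0=\big(m-\lfloor m/r\rfloor\big)\sum_c(p_c+1).
\]
\item[(ii)] The flows with generators in $(h_0/h)\,\cU$ preserve the pair of constraints $\lambda$, $h\nabla$ on every solution that satisfies them. Together with $T_1$ they span $T^{\rm JMU}$.
\item[(iii)] The flows that persist at $W$ span exactly $T^{\rm JMU}$. Moreover,
\[
\dim T^{\rm JMU}/T_1=(r-2)\sum_cp_c .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: surviving flows.} By Theorem \ref{thm:form}, a surviving generator is $P=P_0+f$, where $f\in H$ and $P_0\in\CC(\lambda)[\nabla]\nabla$. At each $c\in\CC$ the induced map $P_0:W_c\to V_c/W_c$ is continuous and $\CC[\lambda]$-linear, hence $\cO$-linear. If $c$ is not a pole, $W_c$ has a horizontal basis, and the map is zero. At a pole, $P_0\be_i=\beta_{c,i}\be_i$ with $\beta_{c,i}\in\cF$. Thus $\overline{P_0}=\overline b$, where $b_{c,i}$ is the polar part of $\beta_{c,i}$.

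Conversely, fix $c$, $i$ and $k\ge1$. The operator $h\nabla$ acts triangularly on each $\cO\be_j/y^k\cO\be_j$. Its eigenvalues are $(h\omega_{c,j})(c)$ if $p_c\ge1$, and $h'(c)(\nu_{c,j}+d)$ with $0\le d<k$ if $p_c=0$. These sets are disjoint for different $j$. So some polynomial $\chi(h\nabla)$ is the projection of $W_c/y^kW_c$ onto its $i$th summand. The generator
\begin{equation}\label{gen}
(\lambda-c)^{-k}\chi(h\nabla)
\end{equation}
induces $\overline b$ with $b_{c,i}=y^{-k}$ and all other entries zero. This proves the description of $T$.

The lattice $W_c$ is standard. If $p_c\ge1$, then $G(\mu)=(p_c+1)(1-\min_q\mu_q)$. If $p_c=0$, then $G=1-1/r$. Proposition \ref{prop:local}(a) gives $v_m\ge(p_c+1)(m-\lfloor m/r\rfloor)$ in both cases. Part (b), with $m=r$ and uniform $\mu$, gives $v_r\le(p_c+1)(r-1)$. Also $v_1\le p_c+1$. By subadditivity the lower bound is attained. Formula \eqref{localglobal} and Theorem \ref{thm:form}(iii) complete the proof of (i).

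\emph{Step 2: construction of persistent flows.} We check that $(h_0/h)\,\cU$ normalizes $\cU$; compare \cite{BLO}. The space $h\,\cU$ is a two-sided ideal of $\cU$, and the quotient is commutative because $[h\nabla,\lambda]=h$. Let $P=(h_0/h)Q$ with $Q\in\cU$. Then
\[
[P,\lambda]=\frac{h_0}h[Q,\lambda],\qquad [P,h\nabla]=\frac{h_0}h[Q,h\nabla]-h\Big(\frac{h_0}h\Big)'Q .
\]
Both lie in $\cU$, since $h(h_0/h)'$ is a polynomial. So $\ad P$ preserves $\cU$, and Proposition \ref{prop:crit} gives the first assertion of (ii).

The generators \eqref{gen} with $k\le p_c$ lie in $(h_0/h)\,\cU$. They give all $\overline b$ with $\deg b_{c,i}\le p_c$. Every generator $a(\lambda)\nabla+f\in S_1$ persists, because its adjoint action preserves $\CC[\lambda]$. Its flow lies in $T^{\rm JMU}$, with $\gamma_c=a(c)$, and these constants are arbitrary. Hence the flows \eqref{gen} with $k\le p_c$, together with $T_1$, span $T^{\rm JMU}$.

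\emph{Step 3: reduction of the converse to a scalar problem.} Let $P=P_0+f$ persist and have order $m\ge2$. We claim that
\begin{equation}\label{claim}
\beta_{c,i}-\beta_{c,j}\in y^{-p_c}\cO\qquad\text{for all }c,i,j .
\end{equation}
This implies $\overline P\in T^{\rm JMU}$, since polar parts independent of $i$ come from a rational function and lie in $T_0$.

The operators $P^{[1]}$ and $[P,P^{[1]}]$ lie in $K\subset\CC(\lambda)[\nabla]$. Hence $[f,P^{[1]}]\in\CC(\lambda)[\nabla]$. Its coefficient of $\partial_\lambda^{m-2}$ is a nonzero rational multiple of $f'=\partial_\lambda(f)$. So $f'$ is rational, and $\delta=\ad P$ is a derivation of $\CC(\lambda)[\nabla]$. The set
\[
\mathcal B=\{Q:\ \delta^kQ\in K\text{ for all }k\ge0\}
\]
is an algebra containing $\lambda$ and $P^{[1]}$. It therefore contains $P^{[m-1]}$, which has order exactly one.

Fix a pole $c$ and drop it from the notation. Let $f_0+\gamma\log y$, with $f_0\in\cF$ and $\gamma\in\CC$, be a primitive of the expansion of $f'$ at $c$. Define $\iota_i:\CC(\lambda)[\nabla]\to\cF[\partial_y]$ by $\nabla\mapsto\partial_y+\omega_i$, and put $P_i=\iota_i(P_0)+f_0$ for $1\le i\le r$. The elements of $\iota_i(K)$ preserve $\cO$, and
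\[
\iota_i(\delta Q)=[P_i+\gamma\log y,\iota_i(Q)],\qquad P_i(1)=\beta_i+f_0 .
\]
If every $P_i(1)$ has a pole of order at most $p$, then \eqref{claim} holds. Otherwise we may assume that $P_1(1)$ has a pole of order greater than $p$.

\emph{Step 4: the pole order along the trajectory.} Let $\mathcal E=\exp\big(s(P_1+\gamma\log y)\big)$ act on $\cF[\log y][[s]]$, and put $\psi=\mathcal E(1)$. For $Q\in\mathcal B$ the operator
\[
\mathcal E^{-1}\iota_1(Q)\mathcal E=\sum_k\frac{(-s)^k}{k!}\,\iota_1(\delta^kQ)
\]
preserves $\cO[[s]]$. In particular $\mathcal E^{-1}(u\psi)\in\cO[[s]]$ for $u\in\CC[y]$. Each coefficient of this series is obtained by applying to $u$ a fixed element of $\cF[\partial_y]$. By continuity, $u\mapsto\mathcal E^{-1}(u\psi)$ maps $\cO[[s]]$ into itself. This map is $\CC[[s]]$-linear and is the identity modulo $s$, so it is onto. Hence
\[
\mathcal E(\cO[[s]])=\cO[[s]]\,\psi .
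\]
The left side is stable under the first order operator $\iota_1(P^{[m-1]})$. It follows that $\partial_y\psi/\psi\in y^{-\ell}\cO[[s]]$ for some $\ell$.

Consequently $\log\psi=\Sigma+\widetilde\gamma(s)\log y$, with $\Sigma\in s\,y^{-\ell}\cO[[s]]$ and $\widetilde\gamma\in s\CC[[s]]$. Divide the equation $\partial_s\psi=(P_1+\gamma\log y)\psi$ by $\psi$ and take the terms free of logarithms. This gives
\begin{equation}\label{HJ}
\partial_s\Sigma=\psi^{-1}P_1(\psi).
\end{equation}
Write $\Sigma=\zeta(s)y^{-\rho}+O(y^{1-\rho})$ with $\zeta\neq0$. Setting $s=0$ in \eqref{HJ} shows that $\rho>p$. Since $\zeta(0)=0$, the series $\zeta$ is transcendental over $\CC$.

Expand $P_1=\sum_ku_k\,(y^{\rho+1}\partial_y)^k$ with $u_k\in\cF$. We have
\[
\psi^{-1}(y^{\rho+1}\partial_y)^k(\psi)=(-\rho\zeta)^k+O(y).
\]
The powers of $\zeta$ are linearly independent, so the most singular terms of the $u_k$ cannot cancel on the right side of \eqref{HJ}. The left side has a pole of order $\rho$. Hence all $u_k$ lie in $y^{-\rho}\cO$.

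Finally, $P_j=\sum_ku_k(y^{\rho+1}\partial_y+\eta)^k$, where $\eta=y^{\rho+1}(\omega_j-\omega_1)\in y^{\rho-p}\cO$. For $k\ge1$ we have $(y^{\rho+1}\partial_y+\eta)^k(1)\in y^{\rho-p}\cO$. Since $P_1(1)=u_0$, we get $P_j(1)-P_1(1)\in y^{-p}\cO$. This proves \eqref{claim}, and with it the spanning assertions in (ii) and (iii).

If $\overline b=\overline f$ with $f\in H$, then $f$ preserves $V$, so $f\in\CC(\lambda)$ and $b_{c,i}$ is independent of $i$. Thus $\dim T^{\rm JMU}/T_0=\sum_c(1+(r-1)p_c)$. Subtracting $\dim T_1/T_0=\sum_c(p_c+1)$ gives the last formula.
\end{proof}

So when $nN\ge3$ and there is an irregular finite pole, the constrained hierarchy has symmetries of higher order in $M$ that cannot be replaced by Virasoro flows.

\subsection{String equation and Virasoro constraint of the mcGD hierarchies}

By the Adler--Shiota--van Moerbeke formula \cite{ASvM,vdL1}, the elements of $K$ correspond to $W$-constraints on the $\tau$ function, and those of order one to Virasoro constraints. We use this only as terminology. A solution satisfies the \emph{string equation} if $K$ contains an operator $\nabla=\partial_\lambda+g$ with $g\in H$. Then $\widehat\nabla$ is a differential operator and $[L,\widehat\nabla]=I$.

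The string equation is known to imply constraints of all orders \cite{AvM,vdL2}. Theorem \ref{thm:form}(i) shows that any single constraint of positive order implies a Virasoro constraint and constraints of all orders. Formula \eqref{main} measures their leading coefficients.

We call $W$ a \emph{Darboux transform} of a $\CC[\lambda]$-submodule $W'\subset H$ if $W\cap W'$ has finite codimension in both. The space $W'$ need not be complementary to $H_-$.

\begin{corollary}\label{cor:string}
Let $W$ be any solution of the mcGD hierarchy.
\begin{enumerate}
\item[(i)] $T=T_0$ if and only if $W$ satisfies the string equation.
\item[(ii)] $\dim T/T_0<\infty$ if and only if $W$ is a Darboux transform of a space preserved by some $\partial_\lambda+g$, $g\in H$.
\item[(iii)] In all other cases, either $T_1/T_0$ is infinite dimensional or $\dim T_m/T_0\ge m/2-O(1)$.
\end{enumerate}
\end{corollary}
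\begin{proof}
We have $\dim T_m/T_0=\dim\cA/I_m$. The string equation says that $1\in I_1$, and then $1\in I_m$ for all $m$. This proves (i).

Suppose that $W$ is a Darboux transform of $W'$ and that $\nabla=\partial_\lambda+g$ preserves $W'$. Choose a nonzero polynomial $\chi$ with $\chi W\subset W'$ and $\chi W'\subset W$. Then $\chi\nabla^m\chi\in K$, so $\chi^2\in I_m$ for all $m$. Thus $\dim T/T_0<\infty$.

Conversely, let $\dim T/T_0<\infty$. Then $I_1$ has finite codimension in $\cA$, so all components are isomonodromic, and $\kappa=0$. Hence every $e_\fp$ equals one, and every $V_\fp$ is a sum of copies of one module of rank one. By the Chinese remainder theorem we can subtract from $\nabla_j$ an element of $F_j$ that has the polar parts of these modules and no other poles on $X_j$. Then every $V_\fp$ has a horizontal basis. The lattice $W'_\fp$ spanned by it equals $\widetilde W_\fp$ for almost all $\fp$. These lattices define a module $W'\subset V$ that is commensurable with $W$ and preserved by $\sum_j\nabla_j$. This proves (ii). Part (iii) follows from Theorem \ref{thm:count}.
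\end{proof}

\section{B type multi-component Gelfand--Dickey hierarchies}

In \cite{AL} the mcBGD hierarchy is defined by $\phi^*=\partial\phi^{-1}\partial^{-1}$ and $L^*=-\partial L\partial^{-1}$, so $N$ is odd. We translate the condition on $\phi$, at $t=0$, into a condition on $W$. With $D=A^{-1/N}$, the residue lemma \cite{D} for matrix pseudo-differential operators reads
\begin{equation}\label{reslemma}
\res_z\,(Xe^{xzD})\,D\,(Ye^{-xzD})^{T}=\res_\partial XY^* .
\end{equation}
Equip $H$ with the symmetric form
\[
\langle f,g\rangle=\res_z\,z^{-1}f(z)g(-z)^T .
\]
Take $X=\partial^i\phi\partial^{-1}$ and $Y=\partial^j\phi$. Then \eqref{reslemma} shows that the rows of $\partial^j\Psi|_{x=t=0}$ with $j\ge1$ lie in $W^\perp$. They span a complement of $zH_-$. Since $zH_-$ is orthogonal to $H_-$, it meets $W^\perp$ trivially, so these rows span $W^\perp$. Thus
\[
W^\perp\subset W,\qquad \dim W/W^\perp=n .
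\]
This is the only property we need, and we call such a solution a solution of \emph{type B}.

\subsection{Additional symmetry of the mcBGD hierarchies}

The adjoint for this form is given by $z^\dagger=-z$, $E_\alpha^\dagger=E_\alpha$ and $\partial_z^\dagger=z\partial_zz^{-1}$. For $P=z^l\partial_z^mE_\alpha$ we get
\[
\widehat{P-P^\dagger}=M^mL^{l/N}R_\alpha-(-1)^lR_\alpha L^{(l-1)/N}M^mL^{1/N},
\]
which is the generator $D_{l,m,\alpha}$ of \cite{AL}. So the generators of type B are the skew elements of $\cD$. Let $T^B_m\subset T_m$ be the space of flows of the skew elements of $S_m$.

Put $K'=K\cap K^\dagger$, and let $J_m$ be the set of coefficients of $\partial_\lambda^m$ in elements of $K'$ of order at most $m$. Let $\sigma$ be the involution $f(z)\mapsto f(-z)$. A superscript $\pm1$ denotes an eigenspace of $\sigma$. We prove the next lemma for both parities of $N$, since it will be used again for type C.

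\begin{lemma}\label{lem:inv}
For $m\ge1$ we have $T^B_m/T^B_{m-1}\cong(J_{m-1}/J_m)^{\eta_m}$, where $\eta_m=-(-1)^{m(N-1)}$.
\end{lemma}
\begin{proof}
The algebra $K'$ contains $\lambda$ and is stable under $\dagger$. Since
\[
[P,\lambda]^\dagger=(-1)^{N-1}[P^\dagger,\lambda],
\]
the space $S'=\{P:[P,\lambda]\in K'\}$ is also stable under $\dagger$. A skew operator survives exactly when it lies in $S'$, and it lies in $K$ exactly when it lies in $K'$. The proof of Theorem \ref{thm:form}(iii) gives
\[
S'_m/(K'_m+S'_{m-1})\cong J_{m-1}/J_m .
\]
The leading coefficient of $(a\partial_\lambda^m)^\dagger$ is $(-1)^{m(N-1)}\sigma(a)$. Taking the $(-1)$-eigenspace of an involution is exact, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:B}
Let $W$ be any solution of type B, with $N$ odd, and let $\kappa$ be given by \eqref{main}. Then
\[
\dim T^B_m/T^B_1=\dim(J_1/J_m)^{-1}=\frac\kappa2\,m+O(1).
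\]
\end{theorem}
\begin{proof}
The first equality follows from Lemma \ref{lem:inv}, because every $\eta_m$ equals $-1$. Choose a nonzero even polynomial $\chi(\lambda)$ with $\chi W\subset W^\perp$. If $Q\in K$, then $Q^\dagger$ preserves $W^\perp$, so $(\chi Q)^\dagger=Q^\dagger\chi$ preserves $W$. Hence $\chi I_m\subset J_m\subset I_m$. By Theorem \ref{thm:count}, the space $Z=J_1/J_m$ has dimension $\kappa m+O(1)$.

Multiplication by $\lambda$ maps each $\sigma$-eigenspace of $Z$ into the other. Its cokernel has dimension at most $\dim J_1/\lambda J_1$, which does not depend on $m$. So the dimensions of the two eigenspaces differ by $O(1)$.
\end{proof}

The solutions in Corollary \ref{cor:nouniv} are of type B. So even $l$ does not by itself ensure survival, contrary to the statement in \cite{AL}. For example, $l=2$ and $m=3$ give the generator $-3z\partial_z^2$, which has order two.

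\section{C type multi-component Gelfand--Dickey hierarchies}

The mcCGD hierarchy is defined by $\phi^*=\phi^{-1}$, and $N$ may be odd or even. We now use the skew-symmetric form
\[
\langle f,g\rangle=\res_z\,f(z)A^{-1/N}g(-z)^T .
\]
Formula \eqref{reslemma}, with $X=\partial^i\phi$ and $Y=\partial^j\phi$, shows that $W$ is isotropic. Its complement $H_-$ is also isotropic, so $W^\perp=W$. We call such a solution a solution of \emph{type C}.

\subsection{Additional symmetry of the mcCGD hierarchies}

Here $z^\dagger=-z$, $E_\alpha^\dagger=E_\alpha$ and $\partial_z^\dagger=\partial_z$. For $P=z^l\partial_z^mE_\alpha$ we get
\[
\widehat{P-P^\dagger}=M^mL^{l/N}R_\alpha-(-1)^lR_\alpha L^{l/N}M^m,
\]
which is the generator $C_{l,m,\alpha}$ of \cite{AL}. Let $T^C_m$ be the space of flows of the skew elements of $S_m$, and let $T^C=\bigcup_mT^C_m$. Corollary \ref{cor:nouniv} again shows that no generator of order at least two survives at all solutions of type C.

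\begin{theorem}\label{thm:C}
Let $W$ be any solution of type C.
\begin{enumerate}
\item[(i)] For $m\ge1$ we have $T^C_m/T^C_{m-1}\cong(I_{m-1}/I_m)^{\eta_m}$. Here $\eta_m=-1$ for odd $N$, and $\eta_m=(-1)^{m+1}$ for even $N$.
\item[(ii)] If $N$ is odd, then $\dim T^C_m/T^C_1=\frac\kappa2m+O(1)$.
\item[(iii)] If $W$ is of JMU type, the persistent flows with skew generators span $T^{\rm JMU}\cap T^C$. If moreover $N$ is even, then
\[
\dim T^C_m/T^C_0=\lceil m/2\rceil\sum_c(p_c+1).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Since $W^\perp=W$, we have $K^\dagger=K$ and $J_m=I_m$. The proof of Lemma \ref{lem:inv} gives (i). The eigenspace argument in the proof of Theorem \ref{thm:B} then gives (ii).

Let $W$ be of JMU type. Theorem \ref{thm:jmu}(i) gives $I_1=h\,\CC[\lambda]$, so $\cU$ is generated by $K_1$. Hence $\cU^\dagger=\cU$, $\sigma h=\pm h$ and $\sigma h_0=\pm h_0$. As $[h\nabla,h_0/h]$ is a polynomial, we also have $\cU\,(h_0/h)=(h_0/h)\,\cU$. Thus $(h_0/h)\,\cU$ is stable under $\dagger$, and so is $S_1$. Both spaces consist of persistent generators.

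By Theorem \ref{thm:jmu}(ii), an element of $T^{\rm JMU}\cap T^C$ is $\overline P$ for some $P$ in the sum of these two spaces. Since $\overline P\in T^C$, we have $P+P^\dagger\in K$. So $\overline P$ is also the flow of $\frac12(P-P^\dagger)$, which is a sum of two skew persistent generators. The opposite inclusion follows from Theorem \ref{thm:jmu}(iii).

If $N$ is even, $\sigma$ acts trivially on $\cA=\CC[\lambda]$. By (i), only the odd orders $k\le m$ contribute. Since $r$ is even, it divides none of them. By Theorem \ref{thm:jmu}(i), each contributes $\dim I_{k-1}/I_k=\sum_c(p_c+1)$.
\end{proof}

At a solution of JMU type we have $\kappa=(1-1/r)\sum_c(p_c+1)$. The growth rate in type C is therefore $\frac12(1-1/r)\sum_c(p_c+1)$ for odd $N$ and $\frac12\sum_c(p_c+1)$ for even $N$. The odd and even mcCGD hierarchies have generators of the same form, but their surviving flows obey different counting laws.

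\end{document}
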